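\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\def\bproof{\noindent{\bf Proof:} }
\def\eproof{\hfill\rule{3mm}{3mm}\medskip}

\title{Hyperbolic volume, geodesic boundary and sphere packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a hyperbolic $n$-manifold, $n\geq 3$, with totally geodesic boundary of area $A$ has volume at least $c\,n^{-3/2}A/\Delta_{n-1}$, where $c>0$ is an absolute constant and $\Delta_{n-1}$ is the optimal density of a sphere packing of ${\bf R}^{n-1}$. For large $n$ this exceeds $1.52^nA$, and it improves the bounds of Bridgeman--Kahn and of Miyamoto by a factor exponential in $n$. We also give a short formula for the function in the Bridgeman--Kahn orthospectrum identity and evaluate it in every odd dimension.
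\end{abstract}

\section{Introduction}

Throughout, $M$ is a complete hyperbolic $n$-manifold of finite volume with non-empty totally geodesic boundary, and $A$ is the area of $\partial M$. For $M$ compact, we write $\Lambda_M$ for its orthospectrum, the lengths (with multiplicity) of the unoriented geodesic arcs that meet $\partial M$ at right angles at both ends. Bridgeman and Kahn \cite{BK} found a function $F_n$ for which
\begin{equation}
\Vol(M)=\sum_{l\in\Lambda_M}F_n(l),
\label{BKid}
\end{equation}
and they deduced that for $n\geq3$ the volume is at least a constant times $A^{(n-2)/(n-1)}$. We sharpen both statements. We let $V_k$ be the volume of the unit $k$-sphere and $h_s=\int_0^1\frac{1-t^s}{1-t}\,dt$ the harmonic number, and we put
$$\sigma_n=\frac{V_{n-2}}{(n-1)V_{n-1}}\sim\frac1{\sqrt{2\pi n}}.$$

\begin{theorem}\label{formula}
For $n\geq2$ and $R=\log\coth(l/2)$,
$$F_n(l)=2\sigma_nV_{n-2}\int_0^R\log\left(\frac{\sinh R}{\cosh R-\cosh u}\right)\sinh^{n-2}u\;du.$$
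If $n=2k+3$ is odd, then
$$F_n(l)=2\sigma_nV_{n-2}\sum_{j=0}^k\binom kj2^{k-j}\,\frac{l+h_{k+j+1}}{k+j+1}\left(\frac2{e^{2l}-1}\right)^{k+j+1}.$$
\end{theorem}

Closed forms were found for $n=2$ by Bridgeman \cite{B} and for $n=3$ by Masai and McShane \cite{MM}, and their existence for even $n$ was noted in \cite{BK,Cal}.

Our main result is a volume bound. We let $\Delta_d$ be the optimal density of a packing of ${\bf R}^d$ by congruent balls. We let $l(M)\geq0$ be the infimum of the distances between distinct boundary components of the universal cover $\tilde M$. If $M$ is compact then $l(M)=\min\Lambda_M$.

\begin{theorem}\label{vol}
For $n\geq3$,
$$\Vol(M)\ \geq\ C_n\cosh^{n-1}\left(\frac{l(M)}2\right)A\ \geq\ C_nA,\qquad\text{where}\quad C_n=\frac{(1-2^{2-n})\,\sigma_n}{(n-1)\,\Delta_{n-1}}.$$
\end{theorem}

Kabatiansky and Levenshtein \cite{KL} proved that $\Delta_d\leq2^{-(0.599+o(1))d}$, so $C_n\geq1.51^n$ for large $n$. The recent bound $\Delta_d\leq(e/2\pi+o(1))^{d/2}$ of \cite{OAI} raises this to
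$$C_n\geq\left(\sqrt{2\pi/e}-o(1)\right)^n,\qquad\sqrt{2\pi/e}=1.5203\ldots$$

The strongest earlier bound that we know of is Miyamoto's inequality $\Vol(M)\geq\rho_n(l(M))A$ from 1994 \cite{Miy}. It is the benchmark used by Belolipetsky and Bridgeman \cite{BB}, who made the estimates of \cite{BK} explicit. We show in Lemma \ref{miy} that $\rho_n(l)\leq(\sqrt2\cosh(l/2))^{n-1}$. Therefore, for all large $n$, Theorem \ref{vol} improves on Miyamoto's inequality by an exponential factor, uniformly in $l(M)$. The classical bound of \cite{KL} is enough for this. There is no improvement in small dimensions, and for $n=3,4$ Miyamoto's constant $\rho_n(0)$ is optimal.

To prove Theorem \ref{vol} we look at the double of $M$ from a random point at infinity. The lifts of $\partial M$ appear as hemispheres, and those of about the same size give a Euclidean packing unless they are nested. We control the nesting with the disjoint balls that Basmajian \cite{Bas} associates to orthogeodesics. The idea of transferring a packing bound to hyperbolic space by averaging over positions is that of Cohn and Zhao \cite{CZ}, who used spherical codes to bound packings of hyperbolic balls.

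We have not been able to determine the growth of the best constant. What we can prove is the following.

\begin{theorem}\label{range}
Let $\gamma_n$ be the infimum of $\Vol(M)/A$ over all $M$ of dimension $n\geq3$. There is an absolute constant $C$ such that $C_n\leq\gamma_n\leq(Cn)^{n/2}$.
\end{theorem}

From now on we write $d=n-1$ and let $\omega_d=V_{d-1}/d$ be the volume of the unit ball of ${\bf R}^d$. Then $\sigma_n=\omega_d/V_d$.

\section{Integral formula}

We normalize the Liouville measure $\Omega$ on the unit tangent bundle so that each fiber has mass $V_d$. In the upper half-space model, a unit vector is described by the endpoints $x,y\in{\bf R}^d$ of its geodesic and an arclength parameter $t$, and
$$d\Omega=\frac{2^d\,dx\,dy\,dt}{|x-y|^{2d}}.$$
(The factor $2^d$ appears as $2$ in \cite{BK}, and was corrected by Vlamis and Yarmola \cite{VY}.) By definition, $V_dF_n(l)$ is the measure of the vectors tangent to geodesic arcs that join two hyperplanes at distance $l$. We take these to be the hemispheres about $0$ of radii $1$ and $a=e^l$. Counting both directions of each arc, we have
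\begin{equation}
F_n(l)=\frac2{V_d}\int_{|x|<1}\int_{|y|>a}L(x,y)\,\frac{2^d\,dy\,dx}{|x-y|^{2d}},
\label{def}
\end{equation}
where $L(x,y)$ is the length of the part of the geodesic from $x$ to $y$ that lies between the hemispheres. This length splits as a sum of two terms.

\begin{lemma}\label{split}
Let $y^*=ay/|y|^2$ and $f(x)=\frac12\log\frac{a^2-|x|^2}{a(1-|x|^2)}$. Then $L(x,y)=f(x)+f(y^*)$.
\end{lemma}

\bproof
The point of the geodesic above $(1-\tau)x+\tau y$ has squared Euclidean norm $(1-\tau)|x|^2+\tau|y|^2$, and $\frac12\log\frac\tau{1-\tau}$ is an arclength parameter. The geodesic therefore meets the hemisphere of radius $b$ when $\frac{\tau}{1-\tau}=\frac{b^2-|x|^2}{|y|^2-b^2}$. Taking $b=a$ and $b=1$ gives
$$L(x,y)=\frac12\log\frac{a^2-|x|^2}{1-|x|^2}+\frac12\log\frac{|y|^2-1}{|y|^2-a^2}=\left(f(x)+\frac l2\right)+\left(f(y^*)-\frac l2\right).$$
\eproof

The map $(x,y)\mapsto(y^*,x^*)$ preserves the domain and the measure in (\ref{def}), so the two terms of Lemma \ref{split} have the same integral. Inversion in the unit sphere about $x$ has Jacobian $|x-y|^{-2d}$ and maps $\{|y|>a\}\cup\{\infty\}$ onto a ball of radius $a/(a^2-|x|^2)$. This evaluates the integral over $y$, and we get
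$$F_n(l)=2\sigma_n\int_{|x|<1}2f(x)\left(\frac{2a}{a^2-|x|^2}\right)^ddx.$$
Here $2f$ is integrated against the volume form of the Poincar\'e metric on $\{|x|<a\}$. We let $u$ be the distance from $0$ in that metric, so that $|x|=a\tanh(u/2)$. As $\tanh(R/2)=1/a$, the domain of integration is $u<R$, and
$$e^{2f(x)}=\frac{\tanh(R/2)\,(1-\tanh^2(u/2))}{\tanh^2(R/2)-\tanh^2(u/2)}=\frac{\sinh R}{\cosh R-\cosh u}.$$
Passing to polar coordinates gives the first formula of Theorem \ref{formula}.

\section{Properties of $F_n$}

We put $Y=\cosh R-1=2/(e^{2l}-1)$ and substitute $\cosh u=1+Yt$. As $\sinh R=e^lY$, the formula becomes
\begin{equation}
F_n(l)=2\sigma_nV_{n-2}\int_0^1\bigl(l-\log(1-t)\bigr)\bigl(Yt(2+Yt)\bigr)^{\frac{n-3}2}\,Y\,dt.
\label{tform}
\end{equation}
We will use the elementary integral
\begin{equation}
-s\int_0^1t^{s-1}\log(1-t)\,dt=h_s\qquad(s>0).
\label{harm}
\end{equation}

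\subsection{Odd-dimensional case}
If $n=2k+3$, we expand $(2+Yt)^k$ in (\ref{tform}) and apply (\ref{harm}) to each term. This gives the second formula of Theorem \ref{formula} and completes its proof. The first two cases are
$$F_3(l)=\frac{2\pi(l+1)}{e^{2l}-1},\qquad F_5(l)=\pi^2\left(\frac{3l+\frac92}{(e^{2l}-1)^2}+\frac{2l+\frac{11}3}{(e^{2l}-1)^3}\right).$$
The first is the formula of Masai and McShane, with the normalization given in \cite{BB}.

\subsection{Comparison with Basmajian's identity}
We let $B_n(l)$ be the volume of a ball of radius $R=\log\coth(l/2)$ in ${\bf H}^{n-1}$. For compact $M$, Basmajian's identity \cite{Bas} states that $A=2\sum_{l\in\Lambda_M}B_n(l)$.

\begin{lemma}\label{pinch}
For $n\geq3$ and all $l>0$,
$$l+h_{(n-1)/2}\ \leq\ \frac{F_n(l)}{2\sigma_nB_n(l)}\ \leq\ l+h_{n-2}.$$
\end{lemma}

\bproof
By (\ref{tform}), the middle term is $l$ plus the mean of the increasing function $-\log(1-t)$ with respect to the weight $w(t)=(t(2+Yt))^{(n-3)/2}$ on $(0,1)$. The function $w(t)/t^{(n-3)/2}$ is non-decreasing and $w(t)/t^{n-3}$ is non-increasing. By Chebyshev's inequality for monotone functions, the mean lies between the means for the weights $t^{(n-3)/2}$ and $t^{n-3}$. By (\ref{harm}) these are $h_{(n-1)/2}$ and $h_{n-2}$.
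\eproof

\section{Decomposition of the boundary}

We assume from now on that $n\geq3$, so $d\geq2$. We regard $\tilde M$ as a convex subset of ${\bf H}^n$ bounded by disjoint hyperplanes, and we let $P$ be one of them. Its ideal boundary bounds an open round ball $D$ in the sphere at infinity on the side of $\tilde M$. Orthogonal projection identifies $D$, with its Poincar\'e metric, with $P$.

Every other boundary hyperplane of $\tilde M$ cuts off an open round ball in $D$, and these balls are pairwise disjoint. Following \cite{Cal}, we call them the {\em spots} on $P$. In the metric of $P$ a spot is a ball, or a horoball if the two hyperplanes are asymptotic.

For $1<r<2$ we say that $x\in P$ is {\em $r$-good} if, in the Poincar\'e unit ball model of $P$ centered at $x$, every spot has Euclidean radius less than $1/r$. This notion is invariant under $\pi_1(M)$, and we let $G_r\subseteq\partial M$ be the image of the set of $r$-good points.

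\begin{lemma}\label{spots}
For $1<r<2$ we have $\Area(G_r)\geq\left(1-(r-1)^{d-1}\right)A$.
\end{lemma}

\bproof
We put $q=r-1\in(0,1)$. For a spot $S$, we let $S'$ be the set of $x\in P$ such that $S$ has Euclidean radius at least $1/r$ in the model centered at $x$. A ball of radius greater than $1/2$ in the unit ball contains the origin, so $S'\subseteq S$. The images in $\partial M$ of inequivalent spots are disjoint, and the image of $S$ is its quotient by its stabilizer. It therefore suffices to show that the image of $S\setminus S'$ has at least $1-q^{d-1}$ times the area of the image of $S$.

Suppose that $S$ is a ball of radius $R$. Its stabilizer fixes its center and so is trivial. If $x$ is at distance $u$ from the center, the Euclidean radius of $S$ is
$$\frac12\left(\tanh\frac{u+R}2-\tanh\frac{u-R}2\right)=\frac{\sinh R}{\cosh u+\cosh R}.$$
Thus for $x\in S'$ we have $\sinh u<\cosh u\leq r\sinh R-\cosh R<q\sinh R$. Using $s=\sinh u$ as radial coordinate and then rescaling by $q$, we get
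$$\Area(S')\leq V_{d-1}\int_0^{q\sinh R}\frac{s^{d-1}\,ds}{\sqrt{1+s^2}}=q^{d-1}V_{d-1}\int_0^{\sinh R}\frac{s^{d-1}\,ds}{\sqrt{q^{-2}+s^2}}\leq q^{d-1}\Area(S).$$

Suppose that $S$ is a horoball. If $x$ lies at depth $b$ in $S$, the Euclidean radius of $S$ is $\frac12(1+\tanh\frac b2)=1/(1+e^{-b})$. Thus $S'$ consists of the points of $S$ with $e^{-b}\leq q$. The stabilizer of $S$ preserves depth, and the cross-section of the quotient at depth $b$ has $e^{-(d-1)b}$ times the measure of the cross-section at depth $0$. So the part with $e^{-b}>q$ has exactly $1-q^{d-1}$ times the area of the whole.
\eproof

\section{Volume bounds}

Given a unit tangent vector $v$ of ${\bf H}^n$, we say that upper half-space coordinates are {\em adapted} to $v$ if $v$ is based at $(0,1)\in{\bf R}^d\times{\bf R}_+$ and points straight down. Then the backward endpoint $\xi$ of $v$ is $\infty$. Adapted coordinates are unique up to $O(d)$. In them, a hyperplane $P$ that does not have $\xi$ in its ideal boundary is a hemisphere over a ball $B(y,r)\subset{\bf R}^d$. Its highest point $x$ is the foot of the perpendicular to $P$ from $\xi$, and also of the perpendicular from $y$. We first compute the distribution of $x$, $|y|$ and $r$.

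\begin{lemma}\label{liou}
Fix a hyperplane $P$, a side of $P$, and Borel sets $E_r\subseteq P$ depending measurably on $r\in(1,2)$. Let $U$ be the set of unit vectors $v$ such that, in adapted coordinates, $P$ is a hemisphere with the chosen side below it, $|y|\leq K$, $1<r<2$ and $x\in E_r$. Then
$$\Omega(U)=\omega_dK^d\int_1^2\Area(E_r)\,\frac{dr}{r^{d+1}}.$$
\end{lemma}

\bproof
We describe $v$ by its base point $p$ and its backward endpoint $\xi$, which ranges over the ideal ball on the other side of $P$. Then $d\Omega=d\Vol(p)\,dm_p(\xi)$, where $m_p$ is the visual measure at $p$, of total mass $V_d$. If $h$ denotes height in a model with $\xi=\infty$, then $\frac{dm_p}{dm_{p'}}(\xi)=(h(p)/h(p'))^d$.

A ray that leaves a point $x_0\in P$ at angle $\theta$ to the normal has an endpoint whose projection to $P$ is at distance $u$ from $x_0$, where $\tanh u=\sin\theta$. Thus the projection $\xi\mapsto x$ has Jacobian $1$ with respect to $m_{x_0}$ at the point $\xi$ that projects to $x_0$. As $x_0$ is arbitrary, in the variables $(x,p)$ we have
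$$d\Omega=\left(\frac{h(p)}{h(x)}\right)^dd\Vol(p)\,dx,$$
where $dx$ is area on $P$.

For fixed $x$ we choose a model in which $\xi=\infty$ and $P$ is the unit hemisphere, and we write $p=(z,h)$. Then $h(x)=1$ and $d\Omega=h^{-1}dz\,dh\,dx$. Translating by $-z$ and scaling by $1/h$ gives adapted coordinates, in which $y=-z/h$ and $r=1/h$. Therefore $d\Omega=r^{-d-1}dy\,dr\,dx$, and the lemma follows by integration.
\eproof

We can now prove the main result, which we recall in terms of $d$.

\medskip
\noindent{\bf Theorem \ref{vol}.} {\em Let $n=d+1\geq3$ and $c=\cosh(l(M)/2)$. Then
$$\Vol(M)\geq\frac{(1-2^{1-d})\,\sigma_n}{d\,\Delta_d}\;c^d\,A.$$}

\bproof
We let $N=\Gamma\backslash{\bf H}^n$ be the double of $M$, and $\mathcal P$ the family of lifts of $\partial M\subset N$. This is a locally finite, $\Gamma$-invariant family of disjoint hyperplanes, and it cuts ${\bf H}^n$ into copies of $\tilde M$. In particular any two of its members are at distance at least $l(M)$.

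We fix $K>0$. For a unit vector $v$, we take adapted coordinates and consider the open balls $B(y,r)$ under those members of $\mathcal P$ that are hemispheres. Any two of these balls are disjoint or nested. We say that $B(y,r)$ is {\em selected} if $|y|\leq K$, $1<r<2$, and it contains no other ball of the family of radius at least $1$. We let $X(v)$ be the number of selected balls. The function $X$ is $\Gamma$-invariant, and we estimate its integral over $T_1(N)$ in two ways.

{\bf Upper bound.} Two selected balls $B(y,r)$, $B(y',r')$ cannot be nested, so they are disjoint. If their hemispheres are at distance $\lambda\geq l(M)$, then
$$|y-y'|^2=r^2+r'^2+2rr'\cosh\lambda\geq2+2\cosh l(M)=4c^2.$$
Thus the balls of radius $c$ about the selected centers form a packing inside $B(0,K+c)$. By the definition of $\Delta_d$, we have $X(v)\leq(\Delta_d+o(1))(K/c)^d$ as $K\to\infty$, uniformly in $v$. As $\Omega(T_1(N))=2V_d\Vol(M)$,
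\begin{equation}
\int_{T_1(N)}X\,d\Omega\leq2V_d\Vol(M)\,(\Delta_d+o(1))\left(\frac Kc\right)^d.
\label{upper}
\end{equation}

{\bf Lower bound.} Suppose that $P\in\mathcal P$ is the hemisphere over $B(y,r)$, with $|y|\leq K$ and $1<r<2$, and let $x$ be its highest point. Directly below $P$ lies a copy of $\tilde M$, and its spots on $P$ are the maximal balls of the family properly contained in $B(y,r)$. By local finiteness, every ball of the family properly contained in $B(y,r)$ lies in one of these spots. Rescaled by $1/r$, the ball $B(y,r)$ is the Poincar\'e model of $P$ centered at $x$. Therefore $B(y,r)$ is selected if and only if $x$ is $r$-good for this copy of $\tilde M$.

The group $\Gamma$ acts freely on the triples consisting of a hyperplane $P\in\mathcal P$, a side of $P$, and a point $x\in P$. The quotient is two copies of $\partial M$, one for each half of $N$. We unfold the integral of $X$ over these triples and apply Lemmas \ref{liou} and \ref{spots}, giving
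$$\int_{T_1(N)}X\,d\Omega=2\omega_dK^d\int_1^2\Area(G_r)\,\frac{dr}{r^{d+1}}\geq2\omega_dK^dA\int_1^2\left(1-(r-1)^{d-1}\right)\frac{dr}{r^{d+1}}.$$
We have $\int_1^2r^{-d-1}dr=(1-2^{-d})/d$, and the substitution $w=1-1/r$ gives
$$\int_1^2(r-1)^{d-1}\frac{dr}{r^{d+1}}=\int_0^{1/2}w^{d-1}\,dw=\frac{2^{-d}}d.$$
Therefore
\begin{equation}
\int_{T_1(N)}X\,d\Omega\geq2\omega_dK^dA\;\frac{1-2^{1-d}}d.
\label{lower}
\end{equation}
The theorem follows by comparing (\ref{upper}) with (\ref{lower}), dividing by $K^d$ and letting $K\to\infty$.
\eproof

\subsection{Comparison with Miyamoto's bound}
We let $T$ be the regular truncated $n$-simplex whose $n+1$ truncating hyperplanes are at mutual distance $l\geq0$. We let $\rho_n(l)$ be the volume of $T$ divided by the total area of its truncation faces.

\begin{theorem}{(Miyamoto \cite{Miy})}
For $n\geq3$ we have $\Vol(M)\geq\rho_n(l(M))\,A$.
\end{theorem}

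\begin{lemma}\label{miy}
For $n\geq3$ and $l\geq0$ we have $\rho_n(l)\leq\left(\sqrt2\cosh(l/2)\right)^{n-1}$.
\end{lemma}

\bproof
In the hyperboloid model there are unit spacelike vectors $v_0,\ldots,v_n$ with $\langle v_i,v_j\rangle=-\cosh l$ for $i\neq j$, such that $T$ is the set of points $x=\sum\lambda_iv_i$ of ${\bf H}^n$ with all $\lambda_i\geq0$ and all $s_i=-\langle x,v_i\rangle\geq0$. Here $s_i$ is the hyperbolic sine of the distance from $x$ to $v_i^\perp$. The foot of the perpendicular is a positive multiple of $x+s_iv_i$. It satisfies the same inequalities as $x$, so it lies in the $i$-th truncation face.

We put $s=\min s_i$ and $\lambda=\sum\lambda_i$. Then $s\lambda\leq\sum\lambda_is_i=1$ and $(n+1)s\leq\sum s_i=(n\cosh l-1)\lambda$. Multiplying these gives
$$1+s^2\leq1+\frac{n\cosh l-1}{n+1}=\frac{2n}{n+1}\cosh^2(l/2).$$
Thus $T$ is covered by the perpendicular segments of length $t_0$ on its truncation faces, where $\cosh t_0=\sqrt2\cosh(l/2)$. Therefore
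$$\rho_n(l)\leq\int_0^{t_0}\cosh^dt\,dt\leq\cosh^{d-2}t_0\cdot\frac{t_0+\sinh t_0\cosh t_0}2\leq\cosh^dt_0.$$
\eproof

It follows that, for every $M$, the bound of Theorem \ref{vol} is at least $2^{-(n-1)/2}C_n$ times Miyamoto's. This factor is at least $2^{(0.099-o(1))n}$ by \cite{KL}, and at least $(\pi/e-o(1))^{n/2}$ by \cite{OAI}.

\section{Applications and examples}

In the first three applications $M$ is compact.

\medskip
\noindent{\bf Odd-dimensional manifolds.}
If $n$ is odd then $\chi(\partial M)=2\chi(M)$, and the Gauss--Bonnet theorem on $\partial M$ gives $A=V_{n-1}|\chi(M)|$. Therefore
$$\Vol(M)\geq C_nV_{n-1}|\chi(M)|\geq C_nV_{n-1}.$$
For large $n$ this is exponentially larger than the bound $\rho_n(0)V_{n-1}/2$ recorded in \cite{BB}.

\medskip
\noindent{\bf Lengths of orthogeodesics.}
For any $l\in\Lambda_M$ we have $A\geq2B_n(l)$, and so $\Vol(M)\geq2C_nB_n(l)$. By Lemma \ref{pinch}, for fixed $l$ this is exponentially larger than the bound $\Vol(M)\geq F_n(l)$ of \cite{BK}. Furthermore, (\ref{BKid}), Lemma \ref{pinch}, Basmajian's identity and Theorem \ref{vol} together give
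$$\frac{\sum_{l\in\Lambda_M}l\,B_n(l)}{\sum_{l\in\Lambda_M}B_n(l)}\ \geq\ \frac{\Vol(M)}{\sigma_nA}-h_{n-2}\ \geq\ \frac{1-2^{2-n}}{(n-1)\Delta_{n-1}}-h_{n-2}.$$
Thus the mean length of an orthogeodesic, weighted by the area of its spots, is at least exponential in $n$.

\medskip
\noindent{\bf Limit sets.}
The limit set of $\pi_1(M)$ is a {\em Schottky set} in ${\bf S}^d$, that is, the complement of a union of disjoint open round balls. The test function argument below is standard; its use to relate $A/\Vol(M)$ to the dimension of the limit set is discussed in \cite{DV}.

\begin{corollary}\label{dim}
The limit set of $\pi_1(M)$ has Hausdorff dimension $\delta\geq d-8d\Delta_d$.
\end{corollary}

\bproof
The manifold $\pi_1(M)\backslash{\bf H}^n$ is obtained from $M$ by attaching $\partial M\times[0,\infty)$ with the metric $dt^2+\cosh^2t\;g_{\partial M}$. The limit set contains round $(d-1)$-spheres, so $\delta\geq d-1\geq d/2$. In this range, Sullivan's theorems \cite{S79,S87} show that the bottom of the $L^2$ spectrum of this manifold is $\delta(d-\delta)$.

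We let $I=\int_0^\infty\cosh^{-d}t\,dt=1/(2d\sigma_n)$. The function equal to $1$ on $M$ and to $I^{-1}\int_t^\infty\cosh^{-d}s\,ds$ on the ends is in $L^2$, has squared norm at least $\Vol(M)$, and has energy $A/I$. Therefore
$$(d-1)(d-\delta)\leq\delta(d-\delta)\leq\frac{2d\sigma_nA}{\Vol(M)}\leq\frac{2d^2\Delta_d}{1-2^{1-d}}\leq8d(d-1)\Delta_d.$$
\eproof

\noindent{\bf Schottky sets of small dimension.}
Among general Schottky sets, the codimension allowed by Corollary \ref{dim} does occur, up to a factor $O(d\log d)$.

\begin{lemma}\label{schottky}
For $d\geq8$ there is a Schottky set in ${\bf S}^d$ of Hausdorff dimension at most $d-\Delta_d/(14\log d)$.
\end{lemma}

\bproof
We average over the translates of a nearly optimal periodic packing by balls of radius $d^{-2}$, keeping the balls that lie in the unit cube. As $(1-2d^{-2})^d\geq3/4$, this gives a packing $\mathcal B$ of the cube that covers a fraction $\alpha$ with $\Delta_d/2\leq\alpha\leq\Delta_d\leq1/2$.

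At step $k=0,1,2,\ldots$ we divide the unit cube into closed cubes of side $d^{-5k}$. We call such a cube {\em free} if it misses all the closed balls placed at earlier steps, and we place a scaled copy of $\mathcal B$ in each free cube. We let $u_k$ be the uncovered volume before step $k$, and $b_k$ the total volume of the cubes of step $k$ that meet the boundary of an earlier ball.

Consider a ball placed at step $k-m$, where $m\geq1$. The diameter of a cube of step $k$ is $\tau=d^{5/2-5m}$ times its radius. The cubes that meet its boundary therefore have total volume at most $(1+\tau)^d-(1-\tau)^d\leq3d\tau\leq6^{-m}$ times the volume of the ball. The volume placed at step $j$ is at most $u_j/2$, so $u_{k-m}\leq2^mu_k$ and
$$b_k\leq\sum_{m=1}^k6^{-m}2^{m-1}u_k\leq u_k/4.$$
Thus the free cubes have volume at least $3u_k/4$, and $u_{k+1}\leq(1-3\Delta_d/8)u_k$.

The complement in the unit cube of all the open balls is covered by cubes of step $k$ of total volume at most $u_k+b_k\leq2(1-3\Delta_d/8)^k$. Its dimension is therefore at most $d-3\Delta_d/(40\log d)$. We repeat the construction in every unit cube of ${\bf R}^d$ and project stereographically.
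\eproof

By the proof of Corollary \ref{dim}, an improvement of $C_n$ by more than a polynomial factor would force all of our limit sets to have larger dimension than the sets of Lemma \ref{schottky}. Such an improvement would therefore have to use properties of these limit sets that fail for general Schottky sets.

\medskip
\noindent{\bf Arithmetic manifolds.}
We finish by proving Theorem \ref{range}. The lower bound is Theorem \ref{vol}.

For the upper bound, we let $\Gamma_n$ be the group of integral isometries of the form $x_1^2+\cdots+x_n^2-x_0^2$ that preserve ${\bf H}^n$, and we let $\mu_n$ be its covolume. Ratcliffe and Tschantz \cite{RT} computed $\mu_n$ exactly. We need only the consequence that
$$\mu_{2m}=\frac{e^{O(m)}}{(2m)!}\prod_{k=1}^m|\beta_{2k}|,\qquad\mu_{2m+1}=\frac{e^{O(m)}}{m!}\prod_{k=1}^m|\beta_{2k}|,$$
where the $\beta_{2k}$ are the Bernoulli numbers. As $|\beta_{2m}|=(2m)!\,e^{O(m)}$, this gives $\mu_n/\mu_{n-1}=n^{n/2}e^{O(n)}$ in both parities.

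We let $\Gamma'\leq\Gamma_n$ be the stabilizer of the basis vector $e_1$ modulo $2$, which has index at most $2^{n+1}$. Any $v,v'\in\Gamma'e_1$ are congruent modulo $2$, so $\langle v,v'\rangle$ is odd and $|\langle v,v'\rangle|\geq1$. Thus the hyperplanes $v^\perp$ form a locally finite family whose distinct members are disjoint. The stabilizer of $e_1^\perp$ in $\Gamma'$ is $\{\pm1\}\times\Gamma_{n-1}$, where the first factor exchanges the two sides.

We take a torsion-free subgroup $\Gamma\leq\Gamma'$ of finite index $k$ and cut $\Gamma\backslash{\bf H}^n$ along the image of these hyperplanes. The result has volume at most $k2^{n+1}\mu_n$ and totally geodesic boundary of area $k\mu_{n-1}$. One of its components therefore satisfies
$$\frac{\Vol(M)}A\leq2^{n+1}\frac{\mu_n}{\mu_{n-1}}\leq(Cn)^{n/2}.$$
This proves Theorem \ref{range}. Whether $\gamma_n$ grows faster than every exponential remains open.

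\end{document}
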